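# A short proof of the invariance of Khovanov homology for signed divides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couture attached a bigraded homology over $\mathbb F_2$ to each ordered Morse signed divide and proved it invariant under six families of moves. This gives an invariant of strongly invertible links. We give a short, self-contained proof of his theorem. One cancellation in a square of resolutions handles all the two-crossing identities at once. The two hardest moves then follow from a single formal lemma, with no chain map computed. We never expand a cube of resolutions with more than two crossings.

## 1. Introduction

Throughout, $\mathbb F=\mathbb F_2$. Couture [C09] associates a bigraded complex $[\![\Gamma]\!]$ of $\mathbb F$-vector spaces, with homology $\mathcal H_{i,j}(\Gamma)$, to an ordered Morse signed divide (OMS-divide) $\Gamma$. The definitions are recalled in §2. His main theorem is the following.

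**Theorem.** *If $\Gamma$ and $\Gamma'$ are $\mathcal M$-equivalent OMS-divides, there is a homotopy equivalence $[\![\Gamma]\!]\simeq[\![\Gamma']\!]$ preserving both gradings. In particular $\mathcal H_{i,j}(\Gamma)\cong\mathcal H_{i,j}(\Gamma')$ for all $i,j$.*

By [C08], every strongly invertible link is strongly equivalent to the link of an OMS-divide, and two OMS-divides have strongly equivalent links exactly when they are $\mathcal M$-equivalent. So, as in [C09], the theorem makes $\mathcal H$ an invariant of strongly invertible links. We do not use [C08] in proving the theorem.

### Previous proofs

I know of two.

* Couture [C09, §4] writes out retractions, inclusions and homotopies for each move. Moves III, IV and VI need three-dimensional cubes of resolutions. For III and IV, the resulting maps must then be compared.
* Lobb and Watson [LW] prove invariance of a richer, bifiltered theory. They recover Couture's homology as a page of a spectral sequence [LW, Remark 4.6]. Their hardest move has six crossings and is treated by perturbing a composite of ten Reidemeister maps.

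Sano [Sa] and Borodzik–Dai–Mallick–Stoffregen [BDMS] give more conceptual invariance proofs for the involutive and Borel Khovanov complexes. Those are different invariants, defined without the filtration from which Couture's homology is extracted. Collari and Lisca [CL] recently generalized Couture's polynomial invariant.

### What is new

The theorem is Couture's. The simplification of its proof has three parts.

1. **A sliding lemma** (Lemma 5) proves moves III and IV together. Each side of such a move is a mapping cone. We show that the two maps factor through each other, so there is no need to compute or compare them.
2. **One square** (Lemma 3) gives all the two-crossing identities. We allow the "negative tangent points" that Couture mentions in [C09, §3.1] but does not use. His three-crossing computations for IV and VI then each become two applications of this square.
3. **A pairing argument** (Lemma 1) shows that his seven elementary maps come from a functor on cobordisms, as he suggested they might. It replaces the list of relations among these maps in [C09, §3.2].

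### Credit and inputs

Local complexes and delooping are due to Bar-Natan [BN05, BN07]. Testing local relations against all closures is the idea of [BHMV]. The link between Couture's complex and the involution on the Khovanov complex is in [LW]. Open-closed TQFTs in characteristic two were applied to tangles in [LP].

Resolving a single crossing in a large move is Kauffman's trick, which Couture also uses for IV. The rigidity of crossingless tangles (Lemma 4) is an idea from [Kh06, BN05], used equivariantly in [Sa]. Lemma 5 is in the spirit of the adjunction arguments for twist functors in [ST].

No invariance theorem is quoted. We use only the following standard facts.

**(A) Khovanov's TQFT** [Kh00, BN05]. Let $A=\mathbb F[x]/(x^2)$, with $\deg 1=1$ and $\deg x=-1$. It has product $\mu$, coproduct
$$\Delta(1)=1\otimes x+x\otimes1,\qquad \Delta(x)=x\otimes x,$$
and counit $1\mapsto0$, $x\mapsto1$. The associated TQFT $V$ assigns a tensor factor $A$ to each circle, and a dot acts as multiplication by $x$. For an orientable dotted cobordism $\Sigma$, the map $V(\Sigma)$ depends only on the genus, the number of dots and the set of boundary circles of each component. Its degree is $\chi(\Sigma)-2\,\mathrm{dots}(\Sigma)$.

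**(B) Cancellation** [BN07]. Suppose a differential in a complex over an additive category has the form
$$\begin{pmatrix}\phi&b\\c&d\end{pmatrix}:M\oplus X\to M'\oplus X',$$
with $\phi$ invertible. Deleting $M,M'$ and replacing $d$ by $d-c\phi^{-1}b$ preserves the homotopy type. In every use below, $b$ or $c$ is zero, so cancellation is just deletion.

**(C) Cones.** The homotopy type of $\operatorname{Cone}(f)$ is unchanged if $f$ is replaced by a homotopic map or composed with a homotopy equivalence.

## 2. Divides, their complexes and their moves

### Divides as words

An OMS-divide consists of $n$ strands running from left to right across a square $Q$ and crossing at signed double points. On each vertical side, a strand either ends or is joined to a neighbour at a *tangent point*. Number the levels from the bottom. The divide is then a word
$$[L]\;w\;[R].$$
Here $w$ is a word in the letters $\sigma_i^{\pm1}$, each denoting a double point of sign $\pm$ between levels $i$ and $i+1$. The lists $L$ and $R$ contain those $i$ for which levels $i,i+1$ are joined on the left and on the right. Distant letters commute, by isotopy.

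We also use turnbacks. The symbol $\supset_i$ joins the strands arriving from the left at levels $i,i+1$. The symbol $\subset_i$ creates two strands at those levels. Put $e_i={\supset_i}{\subset_i}$, and write $\mathbf 1$ for the empty word. A word with only a right bracket is a local picture at the right side of $Q$. The empty bracket $[\,]$ means that all remaining strands end there.

### The complex

A *state* is a choice of one of two smoothings, $\Theta_0$ or $\Theta_1$, at each double point and tangent point.

* At $\sigma_i^{\pm1}$, the smoothing $\Theta_0$ is $\mathbf 1$ and $\Theta_1$ is $e_i$.
* At a tangent point, $\Theta_0$ gives the two strands separate endpoints on $\partial Q$, and $\Theta_1$ joins them by a turnback away from $\partial Q$.

Couture draws the turnbacks as cusps.

The complex $[\![\Gamma]\!]$ is spanned by states with each component labelled $1$ or $x$ (Couture's $+$ and $-$). These labels have degrees $\pm1$ on an arc and $\pm2$ on a circle. Let $n_+,n_-,n_0$ count the positive double points, negative double points and tangent points. Let $r_+,r_-,r_0$ count those smoothed by $\Theta_1$. The gradings are
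$$i=r_+-r_-+r_0,\qquad j=2n_+-2n_-+n_0+2i-r_0+(\text{sum of label degrees}).$$

Call $\Theta_0$ the *0-smoothing* and $\Theta_1$ the *1-smoothing*, except at negative double points, where the names are exchanged. The differential is the sum over all changes of one 0-smoothing to a 1-smoothing. It acts on the affected components by the maps $T_1,\dots,T_7$ of [C09, §3.2], listed in order below. The last column will be used in §3.

| Point | Change | Couture's map | Map on the double |
|---|---|---|---|
| double | two arcs → two arcs | $\Delta\mu$ | $\Delta\mu$ |
| double | arc → arc, circle | $u\mapsto u\otimes x$ | $(\mathrm{id}\otimes\Delta)\Delta$ |
| double | arc, circle → arc | $u\otimes1\mapsto u,\ u\otimes x\mapsto0$ | $\mu(\mathrm{id}\otimes\mu)$ |
| double | circle → two circles | $\Delta$ | two copies of $\Delta$ |
| double | two circles → circle | $\mu$ | two copies of $\mu$ |
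| tangent | arc → circle | $1\mapsto0,\ x\mapsto x$ | $\Delta$ |
| tangent | two arcs → arc | $\mu$ | $\mu$ |

### The moves

$\mathcal M$-equivalence is generated by isotopy through OMS-divides, the following moves, and their horizontal and vertical reflections. We transcribe the moves into words, in the form in which they are used in [C09, §§4.1–4.6]. In I–IV, only the strands involved are numbered.

$$
\begin{array}{ll}
\mathrm{I}&\sigma_1[2]\ \leftrightarrow\ \sigma_2[1]\\[2pt]
\mathrm{II}&\sigma_1^{\pm1}\sigma_1^{\mp1}\ \leftrightarrow\ \mathbf 1\\[2pt]
\mathrm{III}_\pm&\sigma_1^{\pm1}\sigma_2^{\pm1}\sigma_1^{\pm1}\ \leftrightarrow\ \sigma_2^{\pm1}\sigma_1^{\pm1}\sigma_2^{\pm1}\\[2pt]
\mathrm{IV}&\sigma_1\sigma_2[1,3]\ \leftrightarrow\ \sigma_3\sigma_2[1,3]\\[2pt]
\mathrm{V}_+&[L]\,w\,[R,n]\ \leftrightarrow\ [L]\,w\,[R]\\[2pt]
\mathrm{V}_-&[L]\,w\,\sigma_n^{-1}[R,n]\ \leftrightarrow\ [L]\,w\,[R]\\[2pt]
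\mathrm{VI}_\pm&[L,n+1]\,w\,\sigma_n^{\pm1}w'\sigma_{n+1}^{-1}[R,n+1]\ \leftrightarrow\ [L]\,ww'\,[R]
\end{array}
$$

In V and VI the right-hand divide has $n$ strands. In V, level $n$ of that divide has an endpoint on the right side.

Isotopies and reflections do not change the complex. A split part of a divide lying beyond the new strands in V or VI contributes the same tensor factor to both sides. So it suffices to treat the moves as displayed.

## 3. Cobordisms

### The symmetric part of the TQFT

Regard $Q$ as a disc. A *curve system* is a properly embedded compact 1-manifold $S\subset Q$. A *cobordism* $W:S\to S'$ is a properly embedded compact surface in $Q\times[0,1]$ with bottom $S$ and top $S'$. The rest of its boundary lies on $\partial Q\times[0,1]$. It may carry dots, either on that part of its boundary or in its interior.

Doubling along $\partial Q$ gives a closed 1-manifold $2S\subset S^2$ and an orientable cobordism $2W\subset S^2\times[0,1]$. Both carry a reflection $\tau$. An arc doubles to one circle and a circle to two. A boundary dot gives one dot and an interior dot gives two.

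The space $V(2S)$ has a basis of labellings of the circles by $1$ and $x$, and $\tau$ permutes this basis. Let $Z(S)$ be the span of the $\tau$-fixed labellings. These are exactly Couture's labellings of $S$, with his degrees. Let $Z(W)$ be the submatrix of $V(2W)$ whose rows and columns are fixed labellings.

**Lemma 1.** *$Z$ is a functor.*

*Proof.* Product cobordisms give identity matrices. By (A), each $V(2W)$ commutes with $\tau$. So, for fixed labellings $u$ and $z$, the terms indexed by $v$ and $\tau v$ in
$$V\big(2(W'W)\big)_{zu}=\sum_vV(2W')_{zv}\,V(2W)_{vu}$$
are equal. The terms with $v\ne\tau v$ cancel in pairs, which leaves $(Z(W')Z(W))_{zu}$. ∎

### Diagrams

A *diagram* is a curve system that is also allowed finitely many *crossings*, of two kinds:

* an *interior crossing* is a transverse double point, and has *weight* $2$;
* a *boundary crossing* is a point of $\partial Q$ where two strands meet, and has *weight* $1$.

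Each crossing has the two smoothings of §2, and comes with a choice of which is the 0-smoothing. A boundary crossing is *positive* if its 0-smoothing is the one with two endpoints, and *negative* otherwise. Tangent points are thus positive boundary crossings. In a bracket, $\bar\imath$ denotes a negative one.

The two smoothings of a crossing are joined by a *saddle*. At an interior crossing this is the ordinary saddle. At a boundary crossing it is half of one, cut along a plane of symmetry. In either case, a saddle of weight $m$ doubles to $m$ ordinary saddles.

Write $t$ and $q$ for the shifts that raise $i$ and $j$ by one. For a set $I$ of crossings of a diagram $D$, let $m(I)$ be their total weight. Let $D_I$ be obtained by 1-smoothing the crossings in $I$ and 0-smoothing the others. Define
$$\langle D\rangle=\bigoplus_I t^{|I|}q^{m(I)}D_I,$$
with the sum of the saddles as differential. Distant saddles commute, so the differential squares to zero.

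For a divide, the last column of the table in §2 gives $V$ of each doubled saddle. Discarding the non-symmetric labellings gives the third column. For example, in the second row,
$$1\mapsto1\otimes x\otimes x+x\otimes1\otimes x+x\otimes x\otimes1,$$
and only the first term is symmetric. Also $|I|=i+n_-$ and $m(I)=2i-r_0+2n_-$. Hence
$$[\![\Gamma]\!]=\nu(\Gamma)\,Z\langle\Gamma\rangle,\qquad \nu(\Gamma)=t^{-n_-}q^{\,2n_+-4n_-+n_0}.\tag{1}$$

### Working locally

A *window* is either $Q$ itself or a disc $U\subset Q$ that meets $\partial Q$ in an arc or not at all. It has $N\ge 0$ marked points on $\partial U\setminus\partial Q$. Curve systems and diagrams in $U$ have one end at each marked point and any other ends on $\partial Q$. Cobordisms are vertical over the marked points. We still double only along $\partial Q$, and set
$$\deg W=\chi(2W)-N-2\,\mathrm{dots}(2W).$$

Let $\mathcal C(U)$ be the additive category of finite direct sums of shifted curve systems in $U$. A morphism $q^kS\to q^lS'$ is an $\mathbb F$-linear combination of cobordisms of degree $k-l$. Two morphisms are declared equal if $Z$ gives them the same value after gluing on $E\times[0,1]$, for every curve system $E$ outside $U$ ending at the marked points.

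Composition is well defined by Lemma 1. Isotopic cobordisms are equal. Isotopic curve systems are isomorphic, where endpoints may slide along $\partial Q$, and we identify them. A diagram $D$ in $U$ gives a complex $\langle D\rangle$ over $\mathcal C(U)$. From now on we write $D$ for $\langle D\rangle$ in homotopy equivalences.

*An equivalence in a window remains valid when the same diagram is glued on outside.* Indeed, gluing on a curve system is an additive functor, by the definition of equality. Apply it to the maps and homotopies for each smoothing of the outside diagram. The results commute with the outside saddles, since they are supported in disjoint regions.

## 4. One square

A component $O$ of a curve system is *small* in either of two cases:

* it is a circle bounding an empty disc (weight $m=2$);
* it is an arc with both ends on $\partial Q$ that cuts off an empty disc (weight $m=1$).

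The empty disc gives a birth cobordism $\eta$ and a death cobordism $\varepsilon$. Their dotted versions carry an interior dot if $m=2$ and a boundary dot if $m=1$.

Under $Z$, the birth and dotted birth insert the labels $1$ and $x$. The death and dotted death extract the coefficients of $x$ and $1$. Therefore
$$S\sqcup O\;\cong\;q^mS\oplus q^{-m}S,\tag{2}$$
where $\eta$ includes the first summand and $\varepsilon$ projects onto the second.

Let $s$ be a saddle of the same weight as $O$. Then
$$
\begin{aligned}
s\eta&=\mathrm{id}&&\text{if $s$ merges $O$ into another component,}\\
\varepsilon s&=\mathrm{id}&&\text{if $s$ splits $O$ off another component,}
\end{aligned}\tag{3}
$$
because these composites are isotopic to products.

A *kink* is an interior crossing with a loop bounding an empty disc, or a boundary crossing one of whose strands returns directly to $\partial Q$ and cuts off an empty disc. Its smoothings are $S\sqcup O$ and $S$, where $O$ is small and has the weight of the crossing. Call the kink *positive* if $O$ appears in the 0-smoothing, and *negative* otherwise.

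**Lemma 2.** *A kink of weight $m$ is equivalent to $q^{-m}S$ if it is positive, and to $tq^{2m}S$ if it is negative.*

*Proof.* The complex is $S\sqcup O\to q^mS$ or $S\to q^m(S\sqcup O)$. Apply (2), and cancel the identity supplied by (3). ∎

**Lemma 3.** *The following equivalences and their reflections hold.*
$$
\begin{array}{ll}
\text{(a)}\ \ \sigma_1^{\pm1}\sigma_1^{\mp1}\simeq tq^2\,\mathbf 1,\qquad&
\text{(b)}\ \ {\subset_2}[\bar1,3]\simeq tq\;{\supset_1}[\,],\\[3pt]
\text{(c)}\ \ \sigma_1[2]\simeq\sigma_2[1],&
\text{(d)}\ \ \sigma_1^{-1}[1]\simeq q\,[\bar1].
\end{array}
$$

In words, (b) removes two adjacent boundary crossings of opposite signs whose inner strands are joined, and joins their outer strands.

*Proof.* In each case, the square of resolutions of the left side has the form
$$S_0\xrightarrow{\ (s,\,s')\ }q^{a}(S\sqcup O)\oplus q^{m}S_1\longrightarrow q^{a+m}S.$$
The saddles $s$ and $s'$ have weights $a$ and $m$. The component $O$ is small of weight $m$, and the last map merges it into $S$. The four cases correspond to the four values of $(a,m)$:

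| Case | $(a,m)$ | Crossing of $s$ | $S_0$ | $S$ | $S_1$ |
|---|---|---|---|---|---|
| (a) | $(2,2)$ | $\sigma_1$ | $e_1$ | $e_1$ | $\mathbf 1$ |
| (b) | $(1,1)$ | $[\bar1]$ | $[\,]$ | $[\,]$ | ${\supset_1}[\,]$ |
| (c) | $(2,1)$ | $\sigma_1$ | $[\,]$ | ${\supset_1}[\,]$ | ${\supset_2}[\,]$ |
| (d) | $(1,2)$ | $[1]$ | $e_1[\,]$ | ${\supset_1}[\,]$ | $[\,]$ |

By (2) and (3), the first summand of $q^a(S\sqcup O)$ cancels the last term. What remains, in homological degrees $0$ and $1$, is
$$S_0\xrightarrow{\ (\varepsilon s,\,s')\ }q^{a-m}S\oplus q^mS_1.\tag{4}$$

*Cases (a) and (b).* Here $\varepsilon s=\mathrm{id}$ by (3). Cancelling it leaves $tq^mS_1$.

*Case (c).* The double of $s$ consists of two saddles, and the death of $2O$ cancels one of them. So $\varepsilon s$ is the boundary saddle on strands $1,2$. Thus (4) is
$$[\,]\longrightarrow q\,{\supset_1}[\,]\ \oplus\ q\,{\supset_2}[\,],$$
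with both components boundary saddles. This complex is unchanged by the reflection that exchanges $\sigma_1[2]$ and $\sigma_2[1]$. Hence it is equivalent to both.

*Case (d).* Here $S_0=S\sqcup O'$, with $O'$ a small arc. The map $\varepsilon s$ closes $O'$ into a circle and caps it off, so it is the death of $O'$. By (2), it is the projection $qS\oplus q^{-1}S\to q^{-1}S$. Cancelling leaves
$$qS\xrightarrow{\ s'\eta\ }q^2[\,].$$
The cobordism $s'\eta$ is the composite considered in (c), turned upside down, so it is a boundary saddle. This complex is $q\,[\bar1]$. ∎

## 5. Sliding a crossing

A *matching* is a curve system in a window consisting only of arcs that join marked points.

**Lemma 4.** *Every endomorphism of a matching $P$ in $\mathcal C(U)$ is $0$ or $\mathrm{id}$.*

*Proof.* Let $W:P\to P$ be a cobordism of degree $0$. The closed components of $2W$ contribute a scalar, which is zero unless their total degree is zero. So assume that their total degree is zero.

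The surface $2W$ has $N$ boundary circles, one for each arc of $2P$. It therefore has at most $N$ components with boundary, each with $\chi\le1$. Since $\deg W=0$, these components are $N$ undotted discs, exactly as in $2P\times[0,1]$. By (A), $W$ is a scalar multiple of the identity. ∎

Let $\alpha$ be a pair of marked points that are consecutive along $\partial U\setminus\partial Q$. For a diagram $Y$ in $U$, form $\sigma_\alpha Y$ and $e_\alpha Y$ by attaching a collar that contains, on the two strands at $\alpha$, a crossing or a pair of turnbacks. The crossing is chosen to have 0-smoothing $Y$ and 1-smoothing $e_\alpha Y$. We identify the enlarged window with $U$.

Then $e_\alpha$ is an additive functor on $\mathcal C(U)$. The saddle in the collar commutes with every cobordism inside, so it is a natural transformation
$$s_\alpha:\mathrm{Id}\to q^2e_\alpha.$$
By definition, $\langle\sigma_\alpha Y\rangle$ is the cone of $s_\alpha$ on $\langle Y\rangle$, with the target shifted by $t$.

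**Lemma 5 (sliding lemma).** *Let $\alpha$ and $\beta$ be two such pairs, and let $P$ be a matching that joins the two points of $\alpha$ and joins the two points of $\beta$. If*
$$e_\alpha Y\simeq t^kq^lP\simeq e_\beta Y$$
*for some $k,l$, then $\sigma_\alpha Y\simeq\sigma_\beta Y$.*

*Proof.* Put $P'=t^kq^{l+2}P$. Choose any homotopy equivalence $r_\alpha:q^2e_\alpha\langle Y\rangle\to P'$, with homotopy inverse $r_\alpha'$. Set
$$f_\alpha=r_\alpha s_\alpha:\langle Y\rangle\to P',$$
and define $f_\beta$ in the same way. By (C), it suffices to show that $f_\alpha$ and $f_\beta$ are homotopic.

Since $P$ joins the points of $\alpha$, we have $e_\alpha P=P\sqcup O$, and $s_\alpha$ splits off the small circle $O$. By (3), $\varepsilon s_\alpha=\mathrm{id}_{P'}$. Naturality of $s_\alpha$ now gives
$$f_\beta=\varepsilon\,s_\alpha f_\beta=\varepsilon\,e_\alpha(f_\beta)\,s_\alpha\;\simeq\;\big(\varepsilon\,e_\alpha(f_\beta)\,r_\alpha'\big)f_\alpha .$$
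The map in parentheses is an endomorphism of the one-term complex $P'$. By Lemma 4 it is $0$ or $\mathrm{id}$.

So either $f_\beta\simeq f_\alpha$ or $f_\beta\simeq0$. By symmetry, either $f_\alpha\simeq f_\beta$ or $f_\alpha\simeq0$. In every case $f_\alpha\simeq f_\beta$. ∎

## 6. Proof of the theorem

By (1), we must compare the complexes $\langle\Gamma\rangle$ on the two sides of each move and check that $\nu$ compensates for any shift. Moves I, III and IV do not change $\nu$.

We will use the planar isotopy
$${\subset_1}\sigma_2={\subset_2}\sigma_1^{-1}.\tag{5}$$
It respects the order of the smoothings: on both sides, the 0-smoothing is $\subset_1$ and the 1-smoothing is $\subset_2$.

**Move I** is Lemma 3(c).

**Move II** is Lemma 3(a). The two double points contribute $t^{-1}q^{-2}$ to $\nu$, which cancels the shift $tq^2$.

**Move III.** Let $Y=\sigma_2\sigma_1$ and $P={\supset_1}{\subset_2}$. Let $\alpha$ be the left ends at levels $1,2$, and $\beta$ the right ends at levels $2,3$. The matching $P$ joins both pairs. By (5) and Lemma 3(a),
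$$e_\alpha Y={\supset_1}{\subset_1}\sigma_2\sigma_1={\supset_1}{\subset_2}\sigma_1^{-1}\sigma_1\simeq tq^2P.$$
A half-turn of the window preserves $Y$ and $P$ and exchanges $\alpha$ and $\beta$. So $e_\beta Y\simeq tq^2P$ as well. Lemma 5 gives $\sigma_1\sigma_2\sigma_1\simeq\sigma_2\sigma_1\sigma_2$, which is $\mathrm{III}_+$.

Words modulo II form a group, so $\mathrm{III}_-$ follows from II and $\mathrm{III}_+$ by taking inverses.

**Move IV.** Let $Y=\sigma_2[1,3]$. Let $\alpha$ be the left ends $1,2$ and $\beta$ the left ends $3,4$. Let $P={\supset_1}{\supset_1}[\,]$ be the matching that joins these two pairs. By (5), Lemma 3(d) and Lemma 3(b),
$$e_\alpha Y={\supset_1}{\subset_2}\sigma_1^{-1}[1,3]\;\simeq\;q\;{\supset_1}{\subset_2}[\bar1,3]\;\simeq\;tq^2P.$$
The reflection exchanging top and bottom preserves $Y$ and $P$ and exchanges $\alpha$ and $\beta$. So $e_\beta Y\simeq tq^2P$ as well. Lemma 5 gives $\sigma_1\sigma_2[1,3]\simeq\sigma_3\sigma_2[1,3]$.

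**Move V.** In $\mathrm V_+$, the new strand runs from the new boundary crossing back to $\partial Q$ and cuts off the empty strip along the top of $Q$. This is a positive kink of weight $1$, and Lemma 2 removes it.

In $\mathrm V_-$, Lemma 3(d) first replaces $\sigma_n^{-1}[R,n]$ by $q\,[R,\bar n]$. This leaves a negative kink of weight $1$, and Lemma 2 removes it.

**Move VI.** Lemma 3(d) replaces $\sigma_{n+1}^{-1}[R,n+1]$ by $q\,[R,\overline{n+1}]$. The top strand now joins two boundary crossings of opposite signs and cuts off an empty strip. Apply Lemma 3(b) in a window around this strip. It removes both boundary crossings and joins the two ends of level $n+1$ over the top.

What remains is a kink of weight $2$ at $\sigma_n^{\pm1}$. Its small circle appears in the horizontal smoothing, so its sign is $\pm$. Lemma 2 removes it and leaves $[L]\,ww'\,[R]$.

It remains to compare the shifts in V and VI.

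| Move | Shifts from Lemmas 2 and 3 | Contribution of the removed points to $\nu$ |
|---|---|---|
| $\mathrm V_+$ | $q^{-1}$ | $q$ |
| $\mathrm V_-$ | $q\cdot tq^2$ | $t^{-1}q^{-3}$ |
| $\mathrm{VI}_+$ | $q\cdot tq\cdot q^{-2}$ | $t^{-1}$ |
| $\mathrm{VI}_-$ | $q\cdot tq\cdot tq^{4}$ | $t^{-2}q^{-6}$ |

The product in each row is $1$. So every move preserves the bigraded homotopy type of $[\![\Gamma]\!]$, and the theorem follows. ∎
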